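\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ns}{\varnothing}
\newcommand{\cont}{\mathcal C}
\newcommand{\surj}{\mathcal S}
\newcommand{\shad}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\baselineskip=17pt

\title[Shadowing in Higher Dimensions]{On Genericity of Shadowing in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


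\begin{abstract}
We show that shadowing is generic among the continuous maps and surjections of all $n$-dimensional locally $k$-connected continua exactly when $n$ is finite and $k\geq n-1$. In particular, Meddaugh's conjecture that shadowing is generic on every locally connected continuum is false. It holds in the plane, but there is a two-dimensional locally connected continuum in $\RR^3$ whose identity map is isolated among its continuous self-maps.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the \emph{shadowing property} if every sequence which obeys the dynamics up to a sufficiently small error at each step stays uniformly close to a true orbit. This form of stability goes back to the work of Anosov \cite{Anosov} and Bowen \cite{Bowen} on hyperbolic systems. It is what allows a computed trajectory to be read as evidence about the system itself.

Deciding whether a particular map has shadowing is usually hard, and so one asks what happens for a typical map. For a compact metric space $X$, write $\cont(X)$ for the space of continuous self-maps with the supremum metric, $\surj(X)$ for the subspace of surjections, and $\shad(X)$ for the set of maps with shadowing. Shadowing is \emph{generic} in $\cont(X)$, or in $\surj(X)$, if $\shad(X)$ contains a dense $G_\delta$ subset of that space.

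The first results on genericity concern manifolds. Yano \cite{Yano} treated homeomorphisms of the circle, and Pilyugin and Plamenevskaya \cite{PP} treated homeomorphisms of closed smooth manifolds. For continuous maps, genericity was proved by Mizera \cite{Mizera} on the arc and the circle, and by Ko\'scielniak, Mazur, Oprocha and Pilarczyk \cite{KMOP} on manifolds of higher dimension.

Beyond manifolds, shadowing is generic on dendrites \cite{BMR} and on certain chainable continua \cite{KMOK}. Meddaugh \cite{Meddaugh} proved that it is generic in $\cont(X)$ and $\surj(X)$ when $X$ is a \emph{graphite}, that is, a locally connected continuum with arbitrarily small retractions onto graphs. By \cite[Theorem 4.3]{KOU}, the graphites are exactly the one-dimensional locally connected continua. He conjectured that the same conclusion holds for every locally connected continuum \cite[Conjecture 5.2]{Meddaugh}. The strongest result toward this conjecture is due to Karasov\'a and Vejnar \cite{KV}. They proved genericity in $\cont(X)$ for each locally connected continuum on which the maps that are locally constant on a dense open set are dense, a condition satisfied by absolute neighborhood retracts (see also \cite{KKO}). They suspected that the condition can fail, and asked whether the identity of a locally connected continuum can even be isolated in $\cont(X)$ \cite[Question 1]{KV}. Without local connectedness, both behaviors are known: Meddaugh and Stephens \cite{MS} proved genericity in $\cont(X)$ for all continua with small retractions onto graphs, while on Cook's rigid continua shadowing is not dense (see \cite{MeddaughRigid}).

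The goal of this paper is to determine how far Meddaugh's theorem extends to higher dimensions. In terms of local $k$-connectedness, denoted $\LC^k$, that theorem concerns one-dimensional $\LC^0$ continua. We prove that its conclusion holds for all $n$-dimensional $\LC^{n-1}$ continua, for all locally contractible continua, and for all locally connected plane continua. Our main contribution is to show that each of these statements is sharp. For every $n\geq2$ we construct an $n$-dimensional $\LC^{n-2}$ continuum whose identity is isolated in $\cont(X)$, and for $n=2$ we construct such a continuum in $\RR^3$. The identity of a continuum does not have shadowing, so this disproves Meddaugh's conjecture for both $\cont(X)$ and $\surj(X)$. It also answers the question of Karasov\'a and Vejnar. Finally, we construct a continuum which is $\LC^k$ for every $k$ and on which no map near the identity has shadowing. Together these results settle the problem for every dimension and every degree of local connectivity (Theorem \ref{main}).

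The paper is organized as follows. Section \ref{Prelim} contains terminology and a criterion for an inverse limit to be $\LC^k$. Section \ref{positive} proves the positive results by adapting the perturbations of \cite{Meddaugh} and \cite{KV}. Sections \ref{rigid}, \ref{space} and \ref{infinite} give the counterexamples in finite dimensions, in $\RR^3$, and in infinite dimensions, respectively. Section \ref{conc} lists some remaining questions.

\section{Preliminaries}\label{Prelim}

All maps are continuous, and $\omega=\{0,1,2,\ldots\}$. A \emph{continuum} is a compact connected metric space with more than one point, and a \emph{Peano continuum} is a locally connected continuum. The open $\epsilon$-neighborhood of a point or set $A$ is $B_\epsilon(A)$. For a compact metric space $(X,d)$, the spaces $\cont(X)$ and $\surj(X)$ are complete in the metric
\[\rho(f,g)=\max_{x\in X}d(f(x),g(x)).\]

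A \emph{$\delta$-pseudo-orbit} of $f\in\cont(X)$ is a sequence $\seq{x_t}_{t\in\omega}$ with $d(f(x_t),x_{t+1})<\delta$ for all $t$. It is \emph{$\epsilon$-shadowed} by $z$ if $d(f^t(z),x_t)<\epsilon$ for all $t$. The map $f$ has \emph{shadowing} if for each $\epsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\epsilon$-shadowed by some point.

In a Peano continuum, connected open sets are arcwise connected, and the space is a finite union of arbitrarily small continuous images of $[0,1]$ \cite[Theorems 8.26, 8.10 and 8.14]{Nadler}. Consequently, every compact subset of a connected open set $N$ is contained in the image of a path in $N$.

Our counterexamples use the following obstruction to shadowing.

\begin{lemma}\label{fixed}
Let $X$ be a Peano continuum. If $f\in\cont(X)$ fixes every point of a nonempty open set $O$, then $f$ does not have shadowing.
\end{lemma}

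\begin{proof}
Take an arc in $O$ with endpoints $x,y$, and choose $\epsilon<d(x,y)/2$ with $B_\epsilon(x)\subseteq O$. For every $\delta>0$ there is a $\delta$-pseudo-orbit which moves along the arc from $x$ to $y$ and then stays at $y$. A point which $\epsilon$-shadows it lies in $O$ and is therefore fixed. It is then within $\epsilon$ of both $x$ and $y$, which is impossible.
\end{proof}

Let $k\in\omega$. A nonempty space $Y$ is \emph{$k$-connected} if each map $S^j\to Y$ with $0\leq j\leq k$ extends over the ball $D^{j+1}$. It is $\LC^k$ if every neighborhood $U$ of every point contains a neighborhood $V$ of that point such that each map $S^j\to V$ with $0\leq j\leq k$ extends to a map $D^{j+1}\to U$. It is $\LC^\infty$ if it is $\LC^k$ for all $k$. It is \emph{locally contractible} if $V$ can be chosen to be contractible in $U$; this implies $\LC^\infty$. The $\LC^0$ continua are the Peano continua. We use the following classical facts; see \cite{Dugundji}, \cite[Chapter III]{Borsuk} or \cite[Chapter V]{Hu}.

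\begin{theorem}[Kuratowski, Dugundji]\label{KD}
Let $Y$ be an $\LC^k$ metric space. Let $(D,A)$ range over the pairs in which $D$ is a compact metric space with $\dim D\leq k+1$ and $A\subseteq D$ is closed.
\begin{enumerate}
\item Every neighborhood $U$ of a point of $Y$ contains a neighborhood $V$ of that point such that, for all $(D,A)$, each map $A\to V$ extends to a map $D\to U$.
\item If $Y$ is $k$-connected, then each map $A\to Y$ extends over $D$.
\item If $Y$ is compact, then any two sufficiently close maps into $Y$ from a compact polyhedron of dimension at most $k$ are homotopic.
\end{enumerate}
\end{theorem}

We will also need the standard sum theorem.

\begin{lemma}\label{sum}
If a metric space $Y$ is the union of closed sets $Y_1$ and $Y_2$, and $Y_1$, $Y_2$ and $Y_1\cap Y_2$ are $\LC^k$, then $Y$ is $\LC^k$.
\end{lemma}

\begin{proof}
It suffices to consider a point $y\in Y_1\cap Y_2$ and a map $g:S^j\to Y$, $j\leq k$, with image close to $y$. Let $D_l\subseteq D^{j+1}$ be the cone over $g^{-1}(Y_l)$ from the center. By Theorem \ref{KD}(1), we can extend $g$ first over $D_1\cap D_2$ with values in $Y_1\cap Y_2$, and then over each $D_l$ with values in $Y_l$, keeping all values close to $y$.
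\end{proof}

Now let $K_0,K_1,\ldots$ be finite simplicial complexes, identified with their underlying spaces and given metrics $d_i$. Simplices are always closed. Let $q_i:K_{i+1}\to K_i$ be maps, not necessarily simplicial. Let $X$ be the inverse limit, with projections $\pi_i:X\to K_i$ and metric
\[d(x,y)=\sup_i\min\{2^{-i},d_i(\pi_i(x),\pi_i(y))\}.\]
Call the sequence \emph{fine} if, for each simplex $\sigma$ of $K_i$, the images of $\sigma$ in $K_0,\ldots,K_i$ all have diameter less than $2^{-i}$. In this case $\diam\pi_i^{-1}(\sigma)\leq2^{-i}$. In an inductive construction, fineness can always be arranged by subdividing $K_i$ before passing to the next stage.

\begin{lemma}\label{limit}
Let $X$ be the limit of a fine sequence. Suppose that for all $i\geq i_0$ and every simplex $\sigma$ of $K_i$, the set $q_i^{-1}(\sigma)$ is a $k$-connected subcomplex of $K_{i+1}$. Then $X$ is $\LC^k$. If $K_{i_0}$ is connected, then so is $X$.
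\end{lemma}

\begin{proof}
Let $P$ be a subcomplex of $K_i$ with $i\geq i_0$, let $j\leq k$, and let $g:S^j\to X$ be such that $\pi_i\circ g$ extends to $G_i:D^{j+1}\to P$. We claim that $g$ extends to a map $G:D^{j+1}\to\pi_i^{-1}(P)$.

We first construct extensions $G_l:D^{j+1}\to K_l$ of $\pi_l\circ g$, for $l\geq i$, such that
\begin{equation}\label{carrier}
G_{l+1}(G_l^{-1}(\sigma))\subseteq q_l^{-1}(\sigma)\quad\text{for every simplex $\sigma$ of $K_l$.}
\end{equation}
Given $G_l$, put $G_{l+1}=\pi_{l+1}\circ g$ on $S^j$, and extend over the sets $G_l^{-1}(\sigma)$ by induction on $\dim\sigma$. When we reach $\sigma$, the map is already defined on the closed subset $G_l^{-1}(\partial\sigma)\cup(S^j\cap G_l^{-1}(\sigma))$, where it has values in $q_l^{-1}(\sigma)$. Theorem \ref{KD}(2) supplies the extension.

Let $\sigma_l(z)$ be the smallest simplex containing $G_l(z)$, and put $F_l(z)=\pi_l^{-1}(\sigma_l(z))$. This compact set is nonempty, because the preimage of $\sigma_l(z)$ in each later complex is a nonempty subcomplex. By \eqref{carrier}, the subcomplex $q_l^{-1}(\sigma_l(z))$ contains $G_{l+1}(z)$, and hence contains $\sigma_{l+1}(z)$. Thus $F_{l+1}(z)\subseteq F_l(z)$. Since $\diam F_l(z)\leq 2^{-l}$, these sets have a single common point $G(z)$. It lies in $\pi_i^{-1}(P)$, and it equals $g(z)$ if $z\in S^j$. For fixed $l$ and all $z'$ near $z$ we have $\sigma_l(z)\subseteq\sigma_l(z')$, so that $G(z)$ and $G(z')$ both lie in $F_l(z')$. Hence $G$ is continuous, and the claim is proved.

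Given $x\in X$, let $P$ be the union of the simplices of $K_i$ containing $\pi_i(x)$. Then $P$ is contractible, so by the claim $\pi_i^{-1}(P)$ is a $k$-connected neighborhood of $x$. Its diameter is at most $2^{1-i}$, and so $X$ is $\LC^k$. The last assertion follows from the claim with $P=K_{i_0}$ and $j=0$.
\end{proof}

We write $H^*$ for \v Cech cohomology with integer coefficients. It agrees with simplicial cohomology on compact polyhedra, it is homotopy invariant, and on a compact metric space it vanishes in degrees above the dimension. It is also \emph{continuous}: the cohomology of an inverse limit of compact metric spaces is the direct limit of their cohomologies.

\section{Maps and Surjections of Pliable Continua}\label{positive}

In this section we prove the positive results. As in \cite{BMR,Meddaugh}, we perturb a given map so that every itinerary of a pseudo-orbit through a fixed cover is realized by an orbit, in a way that survives further perturbation. The ideas of making the perturbation where the map is locally constant, and of tracking connected sets by real-valued functions, are due to Karasov\'a and Vejnar \cite{KV}. For $\cont(X)$, Theorem \ref{generic} is a variant of their theorem. We give a complete proof, which also covers $\surj(X)$.

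\begin{definition}
A Peano continuum $X$ is \emph{pliable} if, for every $\epsilon>0$ and every finite family of nonempty open sets, there is $r\in\cont(X)$ with $\rho(r,\id)<\epsilon$ which is constant on some nonempty open subset of each member of the family.
\end{definition}

Every continuum satisfying the hypothesis of \cite{KV} recalled in the introduction is pliable.

\begin{lemma}\label{pliable}
Let $X$ be a Peano continuum. Suppose that every nonempty open set contains a nonempty open set which is either locally contractible or, for some finite $n\geq1$, is $\LC^{n-1}$ and of dimension at most $n$. Then $X$ is pliable.
\end{lemma}

\begin{proof}
Since $X$ has no isolated points, we may shrink the given open sets so that they are pairwise disjoint, have diameter less than $\epsilon$, and are each of one of the two stated types. In each such set $U$, it suffices to find a compact set $B$ and a map $B\to U$ which fixes the boundary of $B$ and is constant on a set with nonempty interior. These maps, extended by the identity, define $r$.

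Fix $x\in U$, and let $B'\subseteq\operatorname{int}B$ be small compact neighborhoods of $x$. If $U$ is locally contractible, there is a homotopy $F:B\times[0,1]\to U$ from the inclusion to a constant map. We use $y\mapsto F(y,u(y))$, where $u:B\to[0,1]$ equals $0$ on the boundary of $B$ and $1$ on $B'$. In the other case, the map which fixes the boundary of $B$ and sends $B'$ to $x$ extends to a map $B\to U$ by Theorem \ref{KD}(1).
\end{proof}

\begin{remark}
For Lemmas \ref{skeleton} and \ref{robust}, fix a pliable continuum $X$, a map $f\in\cont(X)$ and $\epsilon>0$. Fix a cover $U_1,\ldots,U_m$ of $X$ by nonempty connected open sets such that each $U_i$ and each $f(U_i)$ has diameter less than $\epsilon/3$. Write $i\to j$ if $f(\overline{U_i})\cap\overline{U_j}\neq\ns$. Choose $0<\eta<\epsilon/3$ so that $d(f(U_i),U_j)>3\eta$ whenever $i\to j$ fails. Let $N_i$ be the component of $B_\eta(f(U_i))$ containing $f(\overline{U_i})$. It is open and has diameter less than $\epsilon$. Put $N_0=X$.

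Let $E$ be the set of pairs $(i,j)$, with $1\leq j\leq m$, such that $i\to j$ or $i=0$. For each such pair the open set $N_i\cap U_j$ is nonempty. The \emph{successors} of $(i,j)\in E$ are the pairs $(j,l)\in E$.
\end{remark}

\begin{lemma}\label{skeleton}
There are a map $g\in\cont(X)$, a function $\ell:X\to\{1,\ldots,m\}$ and, for each $e=(i,j)\in E$, an open set $O_e\subseteq U_j$, a map $u_e:X\to[0,1]$ and paths $a_e:[0,1]\to O_e$ and $w_e:[0,1]\to X$, such that
\begin{enumerate}
\item $x\in U_{\ell(x)}$ and $g(x)\in N_{\ell(x)}$ for all $x\in X$;
\item $u_e(a_e(0))=0$, $u_e(a_e(1))=1$, and $g=w_e\circ u_e$ on $O_e$;
\item for each successor $e'$ of $e$, there is a closed interval $J_{e,e'}\subseteq[1/3,2/3]$ on which $w_e$ is an increasing reparametrization of $a_{e'}$; and
\item $\rho(f,g)<\epsilon$ and $g(X)\supseteq f(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By pliability, there are $r\in\cont(X)$ and pairwise disjoint nonempty connected open sets $O_e\subseteq N_i\cap U_j$, for $e=(i,j)\in E$, such that $r$ is constant on each $O_e$. Since $f(\overline{U_j})$ is a compact subset of $N_j$, we may take $r$ so close to the identity that $f(r(U_j))\subseteq N_j$ for all $j$.

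Choose $u_e$ with compact support contained in $O_e$, taking both of the values $0$ and $1$ in $O_e$. Let $a_e$ be a path in $O_e$ from a point where $u_e=0$ to a point where $u_e=1$. If $e'$ is a successor of $e=(i,j)$, then $a_{e'}$ lies in $N_j$. As $N_j$ is connected and open, there is a path $w_e$ in $N_j$ which starts at the value of $f\circ r$ on $O_e$, satisfies (3), and passes through every point of $f(\overline{U_j})$. Define
\[g(x)=\begin{cases}w_e(u_e(x))&x\in O_e,\\ f(r(x))&x\notin\bigcup_{e\in E}O_e.\end{cases}\]
This map is continuous, since it agrees with $f\circ r$ off the supports of the $u_e$.

Put $\ell(x)=j$ if $x\in O_{(i,j)}$, and otherwise let $\ell(x)$ be any $j$ with $x\in U_j$. Then (1), (2) and (3) hold. Both $f(x)$ and $g(x)$ lie in $N_{\ell(x)}$, so $\rho(f,g)<\epsilon$. Finally, $g(O_{(0,j)})$ is the image of $w_{(0,j)}$, which contains $f(U_j)$. Hence $g(X)\supseteq f(X)$.
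\end{proof}

\begin{lemma}\label{robust}
For $g$ as in Lemma \ref{skeleton}, there is $\gamma>0$ such that, for all $h\in B_\gamma(g)$, every $\eta$-pseudo-orbit of $h$ is $\epsilon$-shadowed.
\end{lemma}

\begin{proof}
Choose $0<\gamma<\eta$ so that, for all $e\in E$, the $\gamma$-neighborhood of the image of $a_e$ lies in $O_e$, and $d(x,y)<\gamma$ implies $|u_e(x)-u_e(y)|<1/3$. Fix $h\in B_\gamma(g)$.

Say that a path \emph{crosses} $O_e$ if it lies in $O_e$, starts where $u_e<1/3$, and ends where $u_e>2/3$. Suppose that $b$ crosses $O_e$ and that $e'$ is a successor of $e$. There is a subpath $b'$ of $b$ along which $u_e$ stays in $J_{e,e'}$ and runs from its left endpoint to its right endpoint. Then $g\circ b'$ runs from $a_{e'}(0)$ to $a_{e'}(1)$ within the image of $a_{e'}$. By the choice of $\gamma$, the path $h\circ b'$ crosses $O_{e'}$.

Now let $\seq{x_t}$ be an $\eta$-pseudo-orbit of $h$, and put $j_t=\ell(x_t)$ and $j_{-1}=0$. The point $x_{t+1}\in U_{j_{t+1}}$ is within $2\eta$ of $g(x_t)\in N_{j_t}$, and hence within $3\eta$ of $f(U_{j_t})$. Thus $j_t\to j_{t+1}$. So the pairs $e_t=(j_{t-1},j_t)$ belong to $E$, and $e_{t+1}$ is a successor of $e_t$. By the previous paragraph, there are closed intervals $[0,1]=I_0\supseteq I_1\supseteq\cdots$ such that $h^t\circ a_{e_0}|_{I_t}$ crosses $O_{e_t}$. Take $s\in\bigcap_t I_t$ and $z=a_{e_0}(s)$. Then $h^t(z)$ and $x_t$ both lie in $U_{j_t}$ for every $t$, so $z$ $\epsilon$-shadows $\seq{x_t}$.
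\end{proof}

\begin{theorem}\label{generic}
If $X$ is pliable, then shadowing is generic in $\cont(X)$ and in $\surj(X)$.
\end{theorem}

\begin{proof}
For $n\geq 1$, let $\shad_n$ be the set of maps for which there is $\delta>0$ such that every $\delta$-pseudo-orbit is $1/n$-shadowed. Given $f$ and $\epsilon<1/n$, Lemmas \ref{skeleton} and \ref{robust} give a map $g\in B_\epsilon(f)$ in the interior of $\shad_n$, and $g$ is surjective if $f$ is. So the interior of $\shad_n$ is dense in $\cont(X)$, and it meets $\surj(X)$ in a dense subset of $\surj(X)$. Since $\shad(X)=\bigcap_n\shad_n$, the result follows from Baire's theorem.
\end{proof}

\begin{corollary}\label{classes}
Shadowing is generic in $\cont(X)$ and in $\surj(X)$ if the continuum $X$ satisfies any of the following:
\begin{enumerate}
\item $X$ is $\LC^{n-1}$ and $\dim X\leq n$, for some finite $n\geq 1$;
\item $X$ is locally contractible;
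\item $X$ is $\LC^{m-2}$ and $X\subseteq\RR^m$, for some $m\geq2$.
\end{enumerate}
In particular, this holds for every Peano continuum in the plane.
\end{corollary}

\begin{proof}
Lemma \ref{pliable} applies in each case. For (3), recall that a subset of $\RR^m$ either contains an open ball or has dimension at most $m-1$ \cite[Theorem IV 3]{HW}.
\end{proof}

\section{Maps of Finite-Dimensional Continua}\label{rigid}

We now construct continua with isolated identity. The outline is as follows. Starting from a sphere, we repeatedly replace every top-dimensional simplex by a more complicated polyhedron, as in Pontryagin's construction of his surfaces \cite{Pontryagin}. A map close to the identity of the limit must preserve the cohomology class $\alpha$ inherited from the sphere. We arrange that each replacement makes $\alpha$ divisible by a new prime, and that this divisibility cannot be witnessed away from the site of that replacement. A map preserving $\alpha$ then cannot move any site off itself.

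\begin{definition}\label{replacement}
Let $n\geq2$. An \emph{$n$-dimensional replacement sequence} is a fine sequence $(K_i,q_i)$ obtained in the following way. The complex $K_0$ is a subdivision of the boundary of an $(n+1)$-simplex. For each $n$-simplex $\sigma$ of $K_i$, choose a compact $(n-2)$-connected polyhedron $M_\sigma$ which is a union of $n$-simplices and contains $\partial\sigma$ as a subpolyhedron. Form $K_{i+1}$ by removing the interior of every such $\sigma$ and gluing in $M_\sigma$ along $\partial\sigma$. Triangulate $K_{i+1}$ so that each $M_\sigma$, and each simplex of the $(n-1)$-skeleton of $K_i$, is a subcomplex. The map $q_i$ is the identity on that skeleton and sends $M_\sigma\setminus\partial\sigma$ into $\sigma\setminus\partial\sigma$.
\end{definition}

Such a map $q_i$ always exists. Extend the identity of $\partial\sigma$ to a map $M_\sigma\to\sigma$ by Tietze's theorem, and then push toward the barycenter by an amount which vanishes exactly on $\partial\sigma\subseteq M_\sigma$.

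Let $X$ be the limit of a replacement sequence. We call the $n$-simplices of $K_i$ the \emph{tiles of level $i$}, and for such a tile we put $X_\sigma=\pi_i^{-1}(\sigma)$. Fix a generator $\alpha_0$ of $H^n(K_0)$, and let $\alpha_i\in H^n(K_i)$ and $\alpha\in H^n(X)$ be its pullbacks.

\begin{lemma}\label{criterion}
Suppose that $f(X_\sigma)\cap X_\sigma\neq\ns$ for every tile $\sigma$ and every $f\in\cont(X)$ with $f^*\alpha=\alpha$. Then $X$ is an $n$-dimensional $\LC^{n-2}$ continuum, and $\id$ is isolated in $\cont(X)$.
\end{lemma}

\begin{proof}
The preimage of a simplex under $q_i$ is either a copy of that simplex or some $M_\sigma$. By Lemma \ref{limit}, $X$ is connected and $\LC^{n-2}$. It has more than one point, since it contains a copy of the $(n-1)$-skeleton of $K_0$.

If $f(x)\neq x$, then $x$ has a neighborhood $W$ with $f(W)\cap W=\ns$, and by fineness $W$ contains some $X_\sigma$. So the hypothesis implies that the identity is the only map with $f^*\alpha=\alpha$. Applying this to a constant map shows that $\alpha\neq0$, whence $\dim X\geq n$. Also $\dim X\leq n$, because $X$ is an inverse limit of $n$-dimensional polyhedra.

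Finally, if $f$ is close enough to $\id$, then the maps $\pi_0\circ f$ and $\pi_0$ into the sphere $K_0$ are close, and hence homotopic. Then $f^*\alpha=\alpha$, and so $f=\id$.
\end{proof}

\begin{remark}\label{moore}
For Lemmas \ref{divisible} and \ref{indivisible} we use the following replacement sequence. As the tiles are created, assign to each tile $\sigma$ a prime $p_\sigma$, never using the same prime twice. Let $M_\sigma$ be obtained by attaching an $n$-cell $e_\sigma$ to the sphere $\partial\sigma$ by the $(n-2)$-fold suspension of the $p_\sigma$-fold covering of the circle. This attaching map has degree $p_\sigma$ and is simplicial and nondegenerate for suitable triangulations, so $M_\sigma$ is a polyhedron as required in Definition \ref{replacement}. The tiles of the next level lying in $M_\sigma$ are the \emph{children} of $\sigma$.

Orient the tiles of level $0$ coherently, so that $\alpha_0$ takes the value $1$ on their sum, and give them weight $m_\sigma=1$. Given an oriented tile $\sigma$ of weight $m_\sigma$, orient $e_\sigma$ so that $\partial e_\sigma=p_\sigma\partial\sigma$ as cellular chains. Give each child $\tau$ of $\sigma$ the orientation of $e_\sigma$ and the weight $m_\tau=p_\sigma m_\sigma$. Thus $m_\tau$ is the product of the primes assigned to the proper ancestors of $\tau$.
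\end{remark}

The $(n-1)$-skeleton of $K_i$ and the cells $e_\sigma$ form a cell structure on $K_{i+1}$. The triangulation of $K_{i+1}$ subdivides it, and $e_\sigma$ is subdivided into the sum of the children of $\sigma$. The map $q_i$ is cellular for this structure, and comparing boundaries shows that it sends the chain $e_\sigma$ to $p_\sigma\sigma$.

\begin{lemma}\label{divisible}
For every tile $\sigma$, there is $\beta\in H^n(X)$ such that $p_\sigma\beta=\alpha$ and $\beta$ restricts to zero on every compact subset of $X\setminus X_\sigma$.
\end{lemma}

\begin{proof}
For an oriented $n$-cell $c$, let $[c]$ be the class of the cochain which is $1$ on $c$ and $0$ on the other $n$-cells. We claim that $\alpha_i=m_\sigma[\sigma]$ for every tile $\sigma$ of level $i$. This is clear for $i=0$. If $\tau$ is a child of $\sigma$, then $q_i^*[\sigma]=p_\sigma[e_\sigma]=p_\sigma[\tau]$, and the claim follows by induction.

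Now let $\sigma$ have level $i$, and put $\beta=m_\sigma\pi_{i+1}^*[e_\sigma]$. Then $p_\sigma\beta=\pi_{i+1}^*q_i^*(m_\sigma[\sigma])=\alpha$. The class $[e_\sigma]$ vanishes on the subcomplex of $K_{i+1}$ obtained by deleting the open cell $e_\sigma$, and this subcomplex contains $\pi_{i+1}(X\setminus X_\sigma)$.
\end{proof}

\begin{lemma}\label{indivisible}
Let $\sigma$ be a tile. If $\gamma\in H^n(X)$ and $p_\sigma\gamma=\alpha$, then $\gamma$ does not restrict to zero on $X_\sigma$.
\end{lemma}

\begin{proof}
Consider the rational $n$-chains
\[z_j=\sum_{\tau\text{ of level }j}\frac{\tau}{m_\tau}.\]
Collecting the children of each tile gives $z_{j+1}=\sum_\tau e_\tau/(p_\tau m_\tau)$, where $\tau$ ranges over the tiles of level $j$. Hence $\partial z_{j+1}$ is the subdivision of $\partial z_j$, and $q_j$ sends $z_{j+1}$ to $z_j$. By induction, each $z_j$ is a cycle and $\seq{\alpha_j,z_j}=1$.

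Suppose that $\gamma$ restricts to zero on $X_\sigma$. For $j$ above the level of $\sigma$, let $P_j$ be the preimage of $\sigma$ in $K_j$. It is a subcomplex containing all descendants of $\sigma$ of level $j$, and $X_\sigma$ is the inverse limit of the $P_j$. By continuity of cohomology, for some $j$ the class $\gamma$ is the pullback of a class $\gamma_j\in H^n(K_j)$ which satisfies $p_\sigma\gamma_j=\alpha_j$ and restricts to zero on $P_j$. Then $\gamma_j$ is represented by an integer cochain $c$ which vanishes on $P_j$, and
\[\frac1{p_\sigma}=\seq{\gamma_j,z_j}=\sum_{\tau\not\subseteq P_j}\frac{c(\tau)}{m_\tau}.\]
No tile $\tau$ in this sum is a descendant of $\sigma$, so none of the denominators $m_\tau$ is divisible by $p_\sigma$. This is a contradiction.
\end{proof}

\begin{theorem}\label{finite}
For each $n\geq2$ there is an $n$-dimensional $\LC^{n-2}$ continuum $X$ such that $\id$ is isolated in $\cont(X)$. In particular, $X$ is a Peano continuum, and the maps with shadowing are dense in neither $\cont(X)$ nor $\surj(X)$.
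\end{theorem}

\begin{proof}
Let $X$ be the limit of the sequence in Remark \ref{moore}. Suppose that $f^*\alpha=\alpha$ and that $f(X_\sigma)\cap X_\sigma=\ns$ for some tile $\sigma$. Take $\beta$ as in Lemma \ref{divisible}. Then $p_\sigma f^*\beta=\alpha$. Also $f^*\beta$ restricts to zero on $X_\sigma$, because $\beta$ restricts to zero on $f(X_\sigma)$. This contradicts Lemma \ref{indivisible}. Lemma \ref{criterion} now gives the first assertion, and Lemma \ref{fixed} gives the second.
\end{proof}

\section{Maps of a Continuum in Three-Space}\label{space}

The conjecture holds in the plane by Corollary \ref{classes}. In this section we show that it fails in $\RR^3$. We use a two-dimensional replacement sequence whose pieces can be built in $\RR^3$, and we distinguish the tiles by cup products.

For $p\geq2$, let $N_p$ be the quotient of the torus $S^1\times S^1$ in which the circle $S^1\times\{1\}$ is wrapped $p$ times around a circle $a$. Let $b$ be the image of $\{1\}\times S^1$. Thus $N_p$ consists of the figure eight $a\cup b$ and one $2$-cell, attached along $a^pba^{-p}b^{-1}$.

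The space $N_p$ can be realized as a polyhedron in $\RR^3$. To see this, let $\theta$ be the rotation of a regular $2p$-gon $D$ through the angle $2\pi/p$. Take $p$ polygonal simple closed curves in $D$ which pass through the center, are otherwise disjoint, and are permuted cyclically by $\theta$. The mapping torus of $\theta$ on their union is $N_p$, with $a$ the circle swept out by the center. It is a subpolyhedron of the mapping torus of $\theta$ on $D$, which is a piecewise linear solid torus.

\begin{remark}\label{handles}
For Lemmas \ref{embed} and \ref{ring} we use the following two-dimensional replacement sequence, with limit $X$. Number the tiles $\sigma_1,\sigma_2,\ldots$ level by level as they are created. For $\sigma=\sigma_k$, let $M_\sigma$ be a connected sum of $\sigma$ and $N_{2^k}$. That is, remove a small open disk from the interior of $\sigma$ and another from the open $2$-cell of $N_{2^k}$, and join the two boundary circles by an annulus. Denote the figure eight in $M_\sigma$ by $E_k=a_k\cup b_k$, and include it in the $1$-skeleton of the next triangulation. It is then unchanged at all later stages, and we regard it as a subset of $X_{\sigma_k}$.
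\end{remark}

The limiting argument in the next proof is that of the Anderson--Choquet embedding theorem (see \cite[Chapter II]{Nadler}).

\begin{lemma}\label{embed}
The sequence can be chosen so that $X$ embeds in $\RR^3$.
\end{lemma}

\begin{proof}
We realize each $K_i$ as a polyhedron in $\RR^3$, starting with the boundary of a tetrahedron. Suppose that the polyhedron $K_i\subseteq\RR^3$ has been constructed. Choose $\lambda_i>0$, with $\lambda_i\leq\lambda_{i-1}/2$ if $i>0$, so that any two points of $K_i$ at distance less than $\lambda_i$ have images at distance less than $2^{-i}$ in each of $K_0,\ldots,K_i$. Triangulate $K_i$, with the required subcomplexes, by simplices of diameter less than $\lambda_i/16$.

For the tiles $\sigma$ of level $i$, choose pairwise disjoint open balls $B_\sigma$, where $B_\sigma$ is centered at the barycenter of $\sigma$, has radius less than $\diam\sigma$, and meets $K_i$ only in the interior of $\sigma$. If $\sigma=\sigma_k$, place a small copy of $N_{2^k}$ in $B_\sigma\setminus\sigma$. Follow a segment in general position in $B_\sigma$ from $\sigma$ until it first meets this copy, and form the connected sum using a thin polyhedral tube around the segment. This realizes $K_{i+1}$ in $\RR^3$ with $M_\sigma\subseteq\sigma\cup B_\sigma$. Hence $q_i$ moves each point by less than $\lambda_i/8$.

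It follows that the maps $\pi_i:X\to\RR^3$ converge uniformly to a map $\pi$ which is within $\lambda_i/4$ of $\pi_i$ for each $i$. If $\pi(x)=\pi(y)$, then $|\pi_i(x)-\pi_i(y)|<\lambda_i$ for all $i$, so $|\pi_l(x)-\pi_l(y)|<2^{-i}$ whenever $l\leq i$. Thus $x=y$, and $\pi$ is an embedding.
\end{proof}

\begin{lemma}\label{ring}
The group $H^2(X)$ is infinite cyclic with generator $\alpha$. Restriction to the sets $E_k$ gives an isomorphism
\[H^1(X)\cong\bigoplus_{k\geq1}H^1(E_k)=\bigoplus_{k\geq 1}\ZZ^2,\qquad v\mapsto(v_k)_{k\geq1}.\]
For suitable orientations of the circles $a_k,b_k$, we have $v\smile w=\Phi(v,w)\alpha$, where
\[\Phi(v,w)=\sum_{k\geq1}2^k\det(v_k,w_k).\]
Moreover, if $v_l=0$ for all $l\neq k$, then $v$ restricts to zero on every compact subset of $X\setminus X_{\sigma_k}$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_s$ be the tiles of level less than $i$. The space $K_i$ is an iterated connected sum of a sphere with $N_2,N_4,\ldots,N_{2^s}$, all sums being formed away from the figure eights. It is therefore a quotient of a closed orientable surface $\Sigma$ of genus $s$ with standard curves $a_k',b_k'$, where the quotient map wraps $a_k'$ around $a_k$ exactly $2^k$ times, carries $b_k'$ to $b_k$, and makes no other identifications.

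The complement of $E_1\cup\cdots\cup E_s$ in $K_i$ is a sphere with $s$ holes. After joining the $E_k$ by a tree, we obtain a cell structure on $K_i$ with a single $2$-cell, whose cellular boundary is zero. So $H_1(K_i)$ is free with basis $a_k,b_k$ $(k\leq s)$, and $H^2(K_i)\to H^2(\Sigma)\cong\ZZ$ is an isomorphism. Let $\xi_k,\eta_k$ and $\xi_k',\eta_k'$ be the dual bases of $H^1(K_i)$ and $H^1(\Sigma)$. Then $\xi_k$ pulls back to $2^k\xi_k'$ and $\eta_k$ pulls back to $\eta_k'$. From the cohomology ring of $\Sigma$ we see that $\xi_k\smile\eta_k=-\eta_k\smile\xi_k$ is $2^k$ times a generator, and that all other products of basis elements vanish.

The fundamental cycle of $K_{i+1}$ is a sum of relative cycles of the pairs $(M_\sigma,\partial\sigma)$, each with boundary $\partial\sigma$, and $q_i$ sends each of them to the class of $\sigma$. Hence $q_i^*$ is an isomorphism on $H^2$. Also, $q_i$ is the identity on the old figure eights and maps each new one into a simplex, so $q_i^*\xi_k=\xi_k$ and $q_i^*\eta_k=\eta_k$ for $k\leq s$. Passing to the direct limit, and reversing $b_k$ where necessary, proves all but the last assertion.

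Let $\sigma=\sigma_k$ have level $i$. Collapsing everything outside the punctured copy of $N_{2^k}$ in $M_\sigma$, together with its boundary circle, gives a map $K_{i+1}\to N_{2^k}$. It is the identity on $E_k$ and is constant off $M_\sigma\setminus\partial\sigma$, in particular on the other figure eights. So $\xi_k$ and $\eta_k$ are pulled back from $N_{2^k}$ by a map which is constant on $X\setminus X_\sigma$. This proves the last assertion.
\end{proof}

\begin{theorem}\label{three}
There is a two-dimensional Peano continuum $X\subseteq\RR^3$ such that $\id$ is isolated in $\cont(X)$. In particular, the maps with shadowing are dense in neither $\cont(X)$ nor $\surj(X)$.
\end{theorem}

\begin{proof}
Take $X$ as in Lemma \ref{embed}. By Lemma \ref{fixed}, it suffices to verify the hypothesis of Lemma \ref{criterion}. Let $f^*\alpha=\alpha$, and let $\varphi$ be the endomorphism of $\Lambda=H^1(X)$ induced by $f$. Then $\varphi$ preserves $\Phi$. Fix $k$, and consider the subgroup
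\begin{align*}
R&=\{v\in\Lambda:\Phi(v,w)\in2^k\ZZ\text{ for all }w\in\Lambda\}\\
&=\{v\in\Lambda:v_l\in2^{k-l}\ZZ^2\text{ for all }l<k\},
\end{align*}
which has finite index. Since $\Phi(v,w)=\Phi(\varphi v,\varphi w)$, we have $\varphi^{-1}(R)\subseteq R$. On the other hand, $\Lambda/\varphi^{-1}(R)$ embeds in $\Lambda/R$, so the index of $\varphi^{-1}(R)$ is at most that of $R$. Hence $\varphi^{-1}(R)=R$, and in particular $\varphi(R)\subseteq R$.

Let $\xi_k,\eta_k\in R$ be the basis of the $k$th summand of $\Lambda$, and put $v=\varphi\xi_k$ and $w=\varphi\eta_k$. Then $v,w\in R$, and
\[2^k=\Phi(v,w)=\sum_{l\geq1}2^l\det(v_l,w_l).\]
A term with $l<k$ is divisible by $2^{2k-l}$, and a term with $l>k$ is divisible by $2^l$. All of these terms are multiples of $2^{k+1}$, so $v_k\neq0$. This says that $f^*\xi_k$ is nonzero on $E_k$, and hence that $\xi_k$ is nonzero on $f(E_k)$. By the last assertion of Lemma \ref{ring}, $f(E_k)$ meets $X_{\sigma_k}$. Since $E_k\subseteq X_{\sigma_k}$, the proof is complete.
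\end{proof}

\section{Maps of an Infinite-Dimensional Continuum}\label{infinite}

It remains to show that local contractibility cannot be weakened to $\LC^\infty$ in Corollary \ref{classes}. Here we use homotopy groups in place of cohomology. Our continuum is the union of two pieces, $T$ and $Z$. They meet in a shrinking wedge $W$ of spheres $C_i$ of increasing dimension, which is the classical example of an $\LC^\infty$ space that is not locally contractible. In $T$, every $C_i$ can be deformed into one fixed polyhedron, so a map near the identity preserves the homotopy classes of all the $C_i$ at once. In $Z$, each $C_i$ is carried along an arc, and a sphere homotopic to $C_i$ cannot stay away from that arc.

We begin with $T$. All base points are denoted by $o$. Let $A_0=S^3\vee S^3$. Suppose that $A_{i-1}$ is a wedge of two spheres of odd dimensions at least $3$, and let $a,b$ be the homotopy classes of their inclusions. The Whitehead products
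\[[a,b],\qquad[a,[a,b]],\qquad[a,[a,[a,b]]]\]
are represented by maps from three spheres of odd dimension. Let $C_i$ be the first of these spheres, let $m_i=\dim C_i$, and let $A_i$ be the wedge of the other two. Together the three maps give $g_i:A_i\vee C_i\to A_{i-1}$. Both spheres of $A_i$ have dimension at least $m_i+2$, and the $m_i$ increase to infinity.

Let $Y_i$ be the reduced mapping cylinder of $g_i$, and let $T_i=Y_1\cup\cdots\cup Y_i$, where $Y_l$ and $Y_{l+1}$ are glued along $A_l$. Put $T_0=A_0$. The finite CW complex $T_i$ deformation retracts onto $T_{i-1}$, and hence onto $A_0$. It contains $W_i=C_1\vee\cdots\vee C_i$, where $W_0=\{o\}$. Let $T$ be the inverse limit of the spaces $T_i/A_i$ under the maps $T_{i+1}/A_{i+1}\to T_i/A_i$ which collapse $Y_{i+1}$. Then $T=\bigcup_iY_i$ is a continuum in which the sets $Y_i$ converge to their common point $o$. Put $W=\bigcup_iC_i\subseteq T$.

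\begin{lemma}\label{trunk}
The spaces $T$ and $W$ are $\LC^\infty$.
\end{lemma}

\begin{proof}
Both spaces are locally contractible away from $o$. Fix $k$ and an open neighborhood $U$ of $o$ in $T$. Choose $i$ so that $T'=\bigcup_{l>i}Y_l$ lies in $U$ and all of its cells other than $o$ have dimension greater than $k$.

We claim that $T'$ is $k$-connected. Let $g:S^j\to T'$ with $j\leq k$. Each $Y_l$ consists of $A_{l-1}\vee A_l\vee C_l$ and three further cells, which are open in $T'$. As in the proof of cellular approximation \cite[Section 4.1]{Hatcher}, $g$ can be deformed off such a cell $e$ by a homotopy which changes $g$ only on $g^{-1}(e)$ and keeps the images of those points in $\overline e$. Since $\diam Y_l\to0$, performing all these homotopies simultaneously gives a continuous homotopy. The resulting map takes values in the union of the spheres. Applying the same procedure to the top cells of the spheres deforms it to the constant map, and the claim follows.

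We have $T=T_i\cup T'$ and $T_i\cap T'=A_i$. The subcomplex $A_i$ has a neighborhood $N\subseteq U$ in $T_i$ which strongly deformation retracts onto it. Then $N\cup T'$ is a neighborhood of $o$ contained in $U$. It deformation retracts onto $T'$, and so it is $k$-connected. The same argument applies to $W$, with $W_i$, $\bigcup_{l>i}C_l$ and $\{o\}$ in place of $T_i$, $T'$ and $A_i$.
\end{proof}

\begin{lemma}\label{independent}
For $i\geq1$, the inclusion $C_i\to T_i/A_i$ is not homotopic to a map with values in $W_{i-1}$.
\end{lemma}

\begin{proof}
All spaces involved are simply connected, so we need not distinguish free from based homotopy. The space $T_i/A_i$ is homotopy equivalent to $T_i$ with a cone attached over $A_i$, and the reduced cone adds only cells of dimension at least $m_i+3$. So the quotient map is an isomorphism on $m_i$th homotopy groups, and it suffices to prove the statement with $T_i$ in place of $T_i/A_i$.

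We use two classical facts. For a finite wedge $V$ of simply connected spheres, the loop space homology $H_*(\Omega V;\QQ)$ is the free associative algebra with one generator of degree $m-1$ for each $m$-sphere, namely the Hurewicz image of the adjoint of its inclusion \cite{BS}. Under this passage from homotopy to loop space homology, Whitehead products become graded commutators, up to sign \cite{Samelson}. In our case all degrees are even, so these are ordinary commutators.

Let $c_l$ be the generator corresponding to $C_l$. The map $A_i\vee W_i\to A_{i-1}\vee W_{i-1}$ given by $g_i$ and the identity of $W_{i-1}$ induces a homomorphism
\[\QQ\seq{a',b',c_1,\ldots,c_i}\to\QQ\seq{a,b,c_1,\ldots,c_{i-1}}.\]
It fixes $c_1,\ldots,c_{i-1}$ and sends $c_i,a',b'$ to $\pm[a,b]$, $\pm[a,[a,b]]$, $\pm[a,[a,[a,b]]]$. Order words by length and then lexicographically, with $a>b$. The leading words of the images of the generators are
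\[c_1,\ \ldots,\ c_{i-1},\ ab,\ aab,\ aaab,\]
and none of these is an initial segment of another. So distinct words have images with distinct leading words, and the homomorphism is injective.

The inclusion $A_i\vee W_i\to T_i$, followed by the retraction onto $T_{i-1}$, equals the map just considered followed by the inclusion $A_{i-1}\vee W_{i-1}\to T_{i-1}$. By induction, $A_i\vee W_i\to T_i$ is injective on loop space homology. If the inclusion of $C_i$ were homotopic in $T_i$ to a map into $W_{i-1}$, then $c_i$ would therefore belong to the subalgebra generated by $c_1,\ldots,c_{i-1}$. This is false in a free algebra.
\end{proof}

Next we construct $Z$. Regard each $C_i$ as a polyhedral sphere, and let $Z_0$ be a $2$-simplex with vertex $o$. Given the polyhedron $Z_{i-1}$, choose a polygonal arc $\Gamma_i\subseteq Z_{i-1}$ with endpoint $o$, and put
\[Z_i=(Z_{i-1}\times\{o\})\cup(\Gamma_i\times C_i)\subseteq Z_{i-1}\times C_i.\]
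We identify $Z_{i-1}$ with $Z_{i-1}\times\{o\}$, and $C_i$ with $\{o\}\times C_i$. The arcs are chosen as follows. Once $Z_l$ is defined, fix a countable family $\mathcal G_l$ of polygonal arcs in $Z_l$ with endpoint $o$ which is dense, in the Hausdorff metric, among all such arcs. By a diagonal enumeration, arrange that each member of each $\mathcal G_l$ equals $\Gamma_i$ for infinitely many $i>l$.

Let $Z$ be the inverse limit of the $Z_i$ under the coordinate projections $Z_i\to Z_{i-1}$. Each $Z_i$ is naturally a subspace of $Z$, and the maps $\pi_i:Z\to Z_i$ are retractions converging uniformly to the identity. The spheres $C_i$ form a copy of $W$ in $Z$. For the next two lemmas, let $X$ be obtained by gluing $Z$ and $T$ along $W$.

\begin{lemma}\label{body}
The space $X$ is an infinite-dimensional $\LC^\infty$ continuum.
\end{lemma}

\begin{proof}
Triangulate the $Z_i$ successively so that the sequence is fine and the preimage in $Z_i$ of each simplex $\sigma$ of $Z_{i-1}$ is a subcomplex. This preimage is $\sigma\cup((\sigma\cap\Gamma_i)\times C_i)$. It is obtained from $\sigma$ by attaching cells of dimension at least $m_i$, and so it is $(m_i-1)$-connected. By Lemma \ref{limit}, $Z$ is an $\LC^\infty$ continuum. By Lemmas \ref{trunk} and \ref{sum}, so is $X$. It is infinite-dimensional because it contains every $C_i$.
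\end{proof}

\begin{lemma}\label{pinned}
Let $f\in\cont(X)$ be such that $f|_{A_0}$ is homotopic to the inclusion $A_0\to X$. If $x\in Z$ and $f(x)\notin T$, then $f(x)=x$.
\end{lemma}

\begin{proof}
We start with two observations. First, no $Z_i$ has a cut point. This follows by induction, since $Z_0$ and $\Gamma_i\times C_i$ have none, and $\Gamma_i\times C_i$ meets $Z_{i-1}$ in more than one point.

Second, $\Gamma_i\times C_i$ retracts onto $(\Gamma_i\times\{o\})\cup(\{o\}\times C_i)$, by the homotopy extension property of $(C_i,o)$. By induction there are retractions $r_i:Z_i\to W_i$ with $r_i(Z_{i-1})=W_{i-1}$. Define $R_i:X\to T_i/A_i$ to be $r_i\circ\pi_i$ on $Z$, and to be the map collapsing $\bigcup_{l>i}Y_l$ on $T$. The two definitions agree on $W$, so $R_i$ is continuous. It is the identity on $C_i$.

Now suppose that $y=f(x)\neq x$. Since $y\in Z\setminus W$, there is $j$ with $\pi_j(y)\notin\{\pi_j(x),o\}$. By the first observation, some path in $Z_j$ from $o$ to $\pi_j(x)$ misses a closed neighborhood $V_j$ of $\pi_j(y)$. Put $V=\pi_j^{-1}(V_j)\subseteq Z$. As $y\notin T$, the closed set $V$ is a neighborhood of $y$ in $X$. Choose an open neighborhood $U$ of $x$ with $f(U)\subseteq V$, and choose $l\geq j$ with $\pi_l(x)\in U$.

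The fibers of the bonding retractions are points or spheres. So $\pi_j(x)$ can be joined to $\pi_l(x)$ by a path in $Z_l$ on which $\pi_j$ is constant. Thus $o$ and $\pi_l(x)$ lie in the same component of the open subset $Z_l\setminus V$ of $Z_l$. Consequently some polygonal arc in $Z_l$ with endpoint $o$ meets $U$ and misses $V$. These two conditions are open in the Hausdorff metric, so some $\Gamma\in\mathcal G_l$ satisfies them. Fix $w\in\Gamma\cap U$, and choose $i>l$ with $\Gamma_i=\Gamma$, so large that $\{w\}\times C_i\subseteq U$.

Define $s:C_i\to X$ by $s(z)=(w,z)$. Sliding along $\Gamma$ shows that $s$ is homotopic to the inclusion $\iota:C_i\to X$. In turn, $\iota$ is homotopic within $T_i$ to a map $s'$ with values in $A_0$. By the hypothesis on $f$,
\[f\circ s\simeq f\circ s'\simeq s'\simeq\iota.\]
On the other hand, $f\circ s$ takes its values in $V$. If $v\in V$, then $\pi_{i-1}(v)$ also lies in $V$, since $\pi_j\circ\pi_{i-1}=\pi_j$. So $\pi_{i-1}(v)\notin\Gamma_i$, which forces $\pi_i(v)\in Z_{i-1}$ and hence $R_i(v)\in W_{i-1}$. Thus $R_i\circ f\circ s$ has values in $W_{i-1}$ and is homotopic to the inclusion $C_i\to T_i/A_i$. This contradicts Lemma \ref{independent}.
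\end{proof}

\begin{theorem}\label{lcinfty}
There is an infinite-dimensional $\LC^\infty$ continuum $X$ such that no map in some neighborhood of $\id$ in $\cont(X)$ has shadowing.
\end{theorem}

\begin{proof}
Take $X$ as in Lemma \ref{body} and fix $x_0\in X\setminus T$. By Theorem \ref{KD}(3), there is $0<\epsilon<d(x_0,T)/2$ such that $f|_{A_0}$ is homotopic to the inclusion whenever $\rho(f,\id)<\epsilon$. For such $f$ and any $x\in B_\epsilon(x_0)$, neither $x$ nor $f(x)$ lies in $T$. By Lemma \ref{pinned}, $f$ fixes every point of $B_\epsilon(x_0)$. By Lemma \ref{fixed}, it does not have shadowing.
\end{proof}

We can now prove the classification announced in the introduction.

\begin{theorem}\label{main}
Let $1\leq n\leq\infty$ and $0\leq k\leq\infty$. The following are equivalent.
\begin{enumerate}
\item For every $n$-dimensional $\LC^k$ continuum $X$, shadowing is generic in $\cont(X)$ and in $\surj(X)$.
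\item For every $n$-dimensional $\LC^k$ continuum $X$, the identity is a uniform limit of maps with shadowing.
\item $n$ is finite and $k\geq n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{classes} shows that (3) implies (1), and (1) clearly implies (2). If (3) fails, then either $n$ is finite and $k\leq n-2$, or $n=\infty$. Then (2) fails by Theorem \ref{finite} and Lemma \ref{fixed} in the first case, and by Theorem \ref{lcinfty} in the second.
\end{proof}

\section{Conclusion}\label{conc}

Theorem \ref{main} identifies the conditions on dimension and local connectivity which guarantee that shadowing is generic. It does not decide the matter for each individual continuum. We know no sufficient condition for Peano continua beyond pliability, which suggests the following question.

\begin{question}
If $X$ is a Peano continuum and shadowing is generic in $\cont(X)$, must $X$ be pliable?
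\end{question}

By Corollary \ref{classes}, shadowing is generic on every $\LC^{m-2}$ continuum in $\RR^m$, and by Theorem \ref{three} the exponent cannot be lowered when $m=3$. The proof of that theorem uses products of one-dimensional classes, which are not available in simply connected pieces.

\begin{question}
For $m\geq4$, is shadowing generic on every $\LC^{m-3}$ continuum in $\RR^m$?
\end{question}

Finally, each of our counterexamples works by making different small regions of the space algebraically distinguishable. A version of Meddaugh's conjecture may therefore survive for spaces which look the same at every point.

\begin{question}
Is shadowing generic in $\cont(X)$ and $\surj(X)$ for every homogeneous Peano continuum $X$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Anosov} D. V. Anosov, \emph{Geodesic flows on closed Riemann manifolds with negative curvature}, Proc. Steklov Inst. Math. 90 (1967).

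\bibitem{Borsuk} K. Borsuk, \emph{Theory of Retracts}, Monografie Matematyczne 44, PWN, Warszawa, 1967.

\bibitem{BS} R. Bott and H. Samelson, \emph{On the Pontryagin product in spaces of paths}, Comment. Math. Helv. 27 (1953), 320--337.

\bibitem{Bowen} R. Bowen, \emph{$\omega$-limit sets for Axiom A diffeomorphisms}, J. Differential Equations 18 (1975), 333--339.

\bibitem{BMR} W. Brian, J. Meddaugh and B. Raines, \emph{Shadowing is generic on dendrites}, Discrete Contin. Dyn. Syst. Ser. S 12 (2019).

\bibitem{Dugundji} J. Dugundji, \emph{Absolute neighborhood retracts and local connectedness in arbitrary metric spaces}, Compositio Math. 13 (1956--1958), 229--246.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State Univ. Press, Detroit, 1965.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, Princeton, 1941.

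\bibitem{KKO} K. Karasov\'a, M. Kowalewski and P. Oprocha, \emph{Topological exactness is generic among chain transitive maps}, arXiv:2612.05141.

\bibitem{KV} K. Karasov\'a and B. Vejnar, \emph{Chaos on Peano continua}, arXiv:2509.01340.

\bibitem{KMOK} P. Ko\'scielniak, M. Mazur, P. Oprocha and \L. Kubica, \emph{Shadowing is generic on various one-dimensional continua with a special geometric structure}, J. Geom. Anal. 30 (2020).

\bibitem{KMOP} P. Ko\'scielniak, M. Mazur, P. Oprocha and P. Pilarczyk, \emph{Shadowing is generic---a continuous map case}, Discrete Contin. Dyn. Syst. 34 (2014), 3591--3609.

\bibitem{KOU} P. Krupski, K. Omiljanowski and K. Ungeheuer, \emph{Chain recurrent sets of generic mappings on compact spaces}, arXiv:1312.7324.

\bibitem{Meddaugh} J. Meddaugh, \emph{On genericity of shadowing in one dimension}, arXiv:1810.02262.

\bibitem{MeddaughRigid} J. Meddaugh, \emph{Shadowing, recurrence, and rigidity in dynamical systems}, arXiv:2111.10424.

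\bibitem{MS} J. Meddaugh and E. Stephens, \emph{Shadowing and inverse shadowing in spaces retractable onto graphs}, arXiv:2608.28845.

\bibitem{Mizera} I. Mizera, \emph{Generic properties of one-dimensional dynamical systems}, in: Ergodic Theory and Related Topics III, Lecture Notes in Math. 1514, Springer, Berlin, 1992.

\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{PP} S. Yu. Pilyugin and O. B. Plamenevskaya, \emph{Shadowing is generic}, Topology Appl. 97 (1999), 253--266.

\bibitem{Pontryagin} L. S. Pontryagin, \emph{Sur une hypoth\`ese fondamentale de la th\'eorie de la dimension}, C. R. Acad. Sci. Paris 190 (1930), 1105--1107.

\bibitem{Samelson} H. Samelson, \emph{A connection between the Whitehead and the Pontryagin product}, Amer. J. Math. 75 (1953), 744--752.

\bibitem{Yano} K. Yano, \emph{Generic homeomorphisms of $S^1$ have the pseudo-orbit tracing property}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 51--55.

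\end{thebibliography}

\end{document}
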